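\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Mod}{\mathsf{Mod}(S)}
\newcommand{\Teich}{\mathcal T_S}
\newcommand{\XX}{\mathfrak X}
\newcommand{\SA}{\mathcal S}
\newcommand{\LA}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title[Maximality of the simple Anosov domain]
{Maximality of the Domain of Simple Anosov Representations}
\author{Claude}
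\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple Anosov representations of a closed surface group into $\SL(d,\C)$ form a domain of discontinuity for the mapping class group. Tholozan and Wang asked whether this domain is maximal. We show, in every genus, that it can be extended across its boundary if and only if $d\ge4$. The extension consists of the representations which have a dominated splitting along each lamination, of a rank which may depend on the lamination. Their energy functions on Teichm\"uller space are proper. When $d\le3$, every boundary point is a limit of representations sending a simple closed curve to an element of finite order.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $S$ be a closed oriented surface of genus at least two, with fundamental group $\pi$, and let $G=\SL(d,\C)$, $d\ge2$. The mapping class group $\Mod$ acts on the character variety
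\[
\XX=\Hom(\pi,G)/\!\!/G .
\]
A \emph{domain of discontinuity} is an invariant open subset on which the action is proper.

Labourie~\cite{Labourie} proved that Anosov representations form such a domain. Following Minsky's work on free groups~\cite{Minsky13}, Tholozan and Wang~\cite{TW} introduced the domain $\SA$ of \emph{simple Anosov} representations. These have a dominated splitting of some rank $k$ over the closure of the union of the simple closed geodesics. Tholozan and Wang showed that $\SA$ is larger than the Anosov domain when $d\ge4$, and asked whether $\SA$ is maximal \cite[\S1.1.2]{TW}. The model for their question is quasi-Fuchsian space, which is maximal in the sense that no point of its boundary lies in a domain of discontinuity (Souto-Storm~\cite{SS}, Lee~\cite{Lee}). We use the word in this sense, and prove that \emph{$\SA$ is maximal if and only if $d\le3$.}

Say that $\rho$ is \emph{Anosov along laminations} if it has a dominated splitting over each Hausdorff limit of simple closed geodesics. The rank of the splitting is allowed to vary with the lamination. Such representations define an open set $\LA\supset\SA$ in $\XX$. Let
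\[
\Teich\xrightarrow{E_\rho}\R
\]
assign to each point of Teichm\"uller space the infimum of the energies of $\rho$-equivariant maps from $\tS$ to the symmetric space of $G$.

\begin{thmA}
If $\rho$ is Anosov along laminations, then $E_\rho$ is proper, locally uniformly in $\rho$.
\end{thmA}

Goldman and Wentworth~\cite{GW} derived properness of the $\Mod$-action on convex cocompact representations from properness of $E_\rho$. The same principle gives:

\begin{corB}
$\LA$ is a domain of discontinuity.
\end{corB}

\begin{thmC}
If $d\ge4$, then $\LA$ contains a point of $\partial\SA$. In particular, $\SA$ is not maximal.
\end{thmC}

This point is not simple Anosov for any $k$. Each eigenvalue gap vanishes on some simple closed curve, but no single lamination sees all of these failures.

When $d\le3$ the sets $\LA$ and $\SA$ coincide. Here no extension of any kind is possible:

\begin{thmD}
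If $d\le3$, then every point of $\partial\SA$ is a limit of characters of representations which send some simple closed curve to an element of finite order. Hence no domain of discontinuity meets $\partial\SA$.
\end{thmD}

For quasi-Fuchsian space this follows from the density of cusps, and Theorem~D extends it to any other component that $\SA$ may have when $d=2$. The main case is $d=3$. Its proof has two parts. First we show, for all $d$ and $k$, that a simple Anosov representation cannot degenerate unless some simple closed curve loses an eigenvalue gap nearby (Proposition~\ref{prop:stable}). This is an analogue, for simple curves, of Sullivan's stability theorem~\cite{Sullivan}. The proof adapts Kalinin's periodic approximation of Lyapunov exponents~\cite{Kalinin}, and the combination of subharmonic estimates with the avalanche principle due to Goldstein and Schlag~\cite{GS}. In $\SL(3,\C)$, however, an element which has lost one gap usually still has positive translation length. The second part produces an element of order three by twisting about three disjoint curves.

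For recent enlargements of the convex cocompact domain in other groups of rank one, see Remfort-Aurat~\cite{RA} and Minsky-Wang~\cite{MW}.

\section*{Notation and Terminology}
We fix a hyperbolic structure $\sigma_0$ on $S$, with length function $\ell$ and geodesic flow $g_t$ on the unit tangent bundle $US$. A \emph{simple curve} is an essential oriented simple closed curve, or an element of $\pi$ representing one. The Dehn twist about $\gamma$ is $T_\gamma$. Eigenvalues and singular values are ordered by $|\lambda_1|\ge|\lambda_2|\ge\cdots$ and $s_1\ge s_2\ge\cdots$. An \emph{eigencovector} is an eigenvector of the transpose. The translation length of $g\in G$ on the symmetric space is $|g|$.

A convergent sequence in $\XX$ has a subsequence which lifts to a convergent sequence of semisimple representations. This follows from Kempf-Ness theory; see~\cite{Schwarz}. For subharmonic functions we refer to~\cite{Ransford}.

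\section{Flat bundles over laminations}\label{sec:flat}
Choose a bounded fundamental domain $F\subset\tS$. Lift $v\in US$ to a vector $\tilde v$ based in $F$, and let $w(v,t)\in\pi$ return the base point of $g_t\tilde v$ to $F$. For a representation $\rho$ put
\[
A_\rho(v,t)=\rho(w(v,t)).
\]
This is the parallel transport of the flat bundle along the flow, in a bounded trivialization. Continuity of objects over $US$ will always refer to the flat bundle. Orbit segments whose lifts have endpoints at bounded distance give matrices which agree up to bounded factors on the left and right.

Let $K\subset US$ be compact and invariant, and $1\le k<d$. Then $\rho$ is \emph{$k$-dominated along $K$} if there are $C,c>0$ such that
\begin{equation}\label{eq:gap}
\frac{s_{k+1}}{s_k}\big(A_\rho(v,t)\big)\le Ce^{-ct}\qquad(v\in K,\ t\ge0).
\end{equation}
By Bochi-Gourmelon~\cite{BG} (see \cite[\S2]{BPS} for flows), this is equivalent to the existence of a dominated splitting. That is, there is a continuous invariant field of projections $\Pi_v$ of rank $k$ with
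\begin{equation}\label{eq:split}
\|A_\rho(v,t)(I-\Pi_v)\|\;\|\Pi_vA_\rho(v,t)^{-1}\|\le Ce^{-ct}.
\end{equation}
Note that \eqref{eq:split}, for any projections of rank $k$, implies \eqref{eq:gap} with the same constants. We also use the standard \emph{stability} of dominated splittings: \eqref{eq:split} persists, with uniform constants, for all representations near $\rho$ and all compact invariant subsets of some neighborhood of $K$. Over a closed geodesic of length $T$, the projection $\Pi_v$ is a spectral projection of the monodromy, and the monodromy satisfies $|\lambda_k/\lambda_{k+1}|\ge e^{cT}$.

Identify a geodesic lamination with the set of all its unit tangent vectors. Let $\GG$ be the closure of the set of simple closed geodesics in the Hausdorff topology. It is a compact space of laminations. A representation is \emph{simple $k$-Anosov} if it is $k$-dominated along $\bigcup_{\nu\in\GG}\nu$, and \emph{simple Anosov} if this holds for some $k$. It is \emph{Anosov along laminations} if for every $\nu\in\GG$ it is $k$-dominated along $\nu$ for some $k=k(\nu)$.

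\begin{lemma}\label{lem:basic}
Suppose that $\rho$ is Anosov along laminations.
\begin{enumerate}
\item All $\rho'$ near $\rho$ are Anosov along laminations, and satisfy $|\rho'(\gamma)|\ge c\,\ell(\gamma)$ for all simple $\gamma$, with a uniform $c>0$.
\item If $k(\nu)$ can be chosen constant, then $\rho$ is simple Anosov. If $d\le3$, then $\rho$ is simple $1$-Anosov.
\end{enumerate}
Both properties depend only on the character, and define invariant open sets $\SA\subset\LA\subset\XX$.
\end{lemma}

\begin{proof}
By stability, $\GG$ is covered by finitely many open sets, on each of which \eqref{eq:split} holds with a fixed $k$ and fixed constants for all $\rho'$ near $\rho$. This gives (1) and the first part of (2). Reversing the direction of the leaves exchanges $k$ and $d-k$, which gives the second part.

If the semisimplification of $\rho$ has either property, then so does $\rho$, by openness. Conversely, suppose $\rho$ is block triangular and $k$-dominated along $\nu\in\GG$. On simple closed geodesics near $\nu$, each $\Pi_v$ is a polynomial in the monodromy, so it is block triangular too. Hence \eqref{eq:split} passes to the block diagonal part, and in the limit we obtain \eqref{eq:gap} on $\nu$. Openness in $\XX$ now follows by lifting sequences. Finally a mapping class permutes $\GG$ and acts on $\tS$ by a quasi-isometry, so invariance follows from the Morse lemma.
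\end{proof}

\section{Energy and the mapping class group}
\begin{proof}[Proof of Theorem A]
We use the length-area method, as in Minsky~\cite{Minsky92}. Suppose $(S,\sigma)$ contains an annulus of modulus $M$ with core $\gamma$. An equivariant map takes a lift of each core circle to a path of length at least $|\rho(\gamma)|$. By the Cauchy-Schwarz inequality its energy $\int\|df\|^2$ is at least $M|\rho(\gamma)|^2$. In terms of extremal length,
\[
E_\rho(\sigma)\ge|\rho(\gamma)|^2/\Ext_\sigma(\gamma).
\]
Since the space of projective measured laminations is compact, $\ell(\gamma)^2$ is comparable to $\Ext_{\sigma_0}(\gamma)$. Lemma~\ref{lem:basic} and Kerckhoff's formula~\cite{Kerckhoff} for the Teichm\"uller distance give
\begin{equation}\label{eq:energy}
E_\rho(\sigma)\ge c'\sup_\gamma\frac{\Ext_{\sigma_0}(\gamma)}{\Ext_\sigma(\gamma)}=c'e^{2d_{\mathcal T}(\sigma_0,\sigma)},
\end{equation}
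where $c'>0$ is locally uniform in $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Suppose $[\rho_n]$ and $\varphi_n[\rho_n]$ converge in $\LA$, with $\varphi_n\in\Mod$ distinct. Pass to a subsequence and choose convergent semisimple representatives $\rho_n$ and $\rho'_n$. The numbers
\[
E_{\rho_n}(\varphi_n^{-1}\sigma_0)=E_{\rho'_n}(\sigma_0)
\]
are bounded, because smooth equivariant maps can be chosen to vary continuously with the representation. By \eqref{eq:energy} the points $\varphi_n^{-1}\sigma_0$ stay in a compact set. This is impossible, as $\Mod$ acts properly on $\Teich$.
\end{proof}

\section{A cusp inside a domain of discontinuity}
In this section $d\ge4$, and we prove Theorem~C.

Choose a geometrically finite discrete embedding $\pi\xrightarrow{\tau}\SL(2,\C)$ which is a limit of quasi-Fuchsian representations and sends a simple curve $\alpha$ to a parabolic (see Abikoff~\cite{Abikoff}). By Masur-Smillie~\cite{MS} there is a pseudo-Anosov class $\varphi$ whose invariant laminations are maximal. Let $\xi$ be the invariant measured lamination with $\varphi^{-1}\xi=\Lambda\xi$, $\Lambda>1$.

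A minimal filling lamination is realized by a pleated surface in any geometrically finite Kleinian surface group (Thurston; see \cite[\S5.3]{CEG}). So the leaves of $\xi$ map to uniform quasigeodesics, and $\tau$ is $1$-dominated along $\xi$. By stability, there is an open neighborhood $N\subset US$ of $\xi$ such that $\tau$ is uniformly $1$-dominated along all laminations in $N$.

\begin{lemma}\label{lem:cross}
There is $\varepsilon>0$ such that $i(\mu,\xi)\ge\varepsilon\ell(\mu)$ for every measured lamination $\mu$ supported in some $\nu\in\GG$ with $\nu\not\subset N$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, some $\nu\not\subset N$ supports a nonzero $\mu$ with $i(\mu,\xi)=0$. Then $\mu$ and $\xi$ have the same support. This support is maximal, so it equals $\nu$, a contradiction.
\end{proof}

Extend $\sigma_0$ to a path $\sigma_r$, $r\ge0$, in $\Teich$ whose length functions satisfy $\ell_{r+1}(\mu)=\ell_r(\varphi\mu)$. Let $\pi\xrightarrow{j_r}\SL(2,\R)$ lift the holonomy of $\sigma_r$, and put
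\[
\rho_r=\tau\oplus j_r\oplus I_{d-4}.
\]

\begin{lemma}
For all large $r$, the representation $\rho_r$ is Anosov along laminations.
\end{lemma}

\begin{proof}
If $\nu\subset N$, then $\|A_\tau\|$ and $\|A_{j_r}\|$ both grow exponentially along $\nu$. Hence $\rho_r$ is $2$-dominated along $\nu$.

Suppose $\nu\not\subset N$, and let $n=\lfloor r\rfloor$. For $\mu$ supported in $\nu$, Lemma~\ref{lem:cross} gives
\[
\ell_r(\mu)\ge c\,i(\varphi^n\mu,\xi)=c\Lambda^ni(\mu,\xi)\ge c\varepsilon\Lambda^n\ell(\mu),
\]
with $c>0$ independent of $r$ and $\nu$. Up to bounded error, $\log\|A_{j_r}(v,t)\|$ is the integral of a continuous function along the orbit. An invariant probability measure on $\nu$ defines a measured lamination $\mu$ with $\ell(\mu)=1$, and the mean of this function is $\ell_r(\mu)/2$. So $\|A_{j_r}\|$ grows, uniformly along $\nu$, at exponential rate at least $c\varepsilon\Lambda^n/3$. For large $r$ this exceeds the maximal growth rate of $\|A_\tau\|$ on $US$. Then $\rho_r$ is $1$-dominated along $\nu$.
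\end{proof}

\begin{proof}[Conclusion of Proof of Theorem C]
The curves $\gamma_n=\varphi^{-n}\alpha$ converge to $\xi$ projectively. Since $\xi$ is maximal they also converge in the Hausdorff topology, and lie in $N$ for large $n$. Thus the translation length of $\tau(\gamma_n)$ in hyperbolic $3$-space tends to infinity, while $\ell_n(\gamma_n)=\ell(\alpha)$. Fix a large $n$. As $\ell_r(\gamma_n)\to\infty$ with $r$, there is $r>n$ for which $\tau(\gamma_n)$ and $j_r(\gamma_n)$ have equal translation lengths.

Now $[\rho_r]\in\LA$. The equality $|\lambda_k|=|\lambda_{k+1}|$ holds for $\rho_r(\gamma_n)$ when $k=1,d-1$, and for $\rho_r(\alpha)$ when $2\le k\le d-2$. So $[\rho_r]\notin\SA$. Replacing $\tau$ by nearby quasi-Fuchsian representations gives simple $2$-Anosov representations. Therefore $[\rho_r]\in\partial\SA$.
\end{proof}

\section{Long leaves}
Here we collect three lemmas for the next section. Fix $\nu\in\GG$. For an invariant probability measure $\mu$ on $\nu$ and a linear representation $\rho$, let
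\[
L_\mu(\rho)=\lim_{t\to\infty}\frac1t\int\log\|A_\rho(v,t)\|\,d\mu(v)
\]
be the top Lyapunov exponent. It is the average of the exponents of the ergodic components of $\mu$. The first lemma is a version of Kalinin's approximation theorem~\cite{Kalinin} in which the closed orbit is simple.

\begin{lemma}\label{lem:closing}
Let $\mu$ be ergodic and let $\rho_1,\dots,\rho_p$ be linear representations. There are simple curves $\gamma_n$ such that, for each $i$,
\[
\ell(\gamma_n)^{-1}\log|\lambda_1(\rho_i(\gamma_n))|\longrightarrow L_\mu(\rho_i).
\]
\end{lemma}

\begin{proof}
We may assume that the support of $\mu$ has no closed leaf. Choose a geodesic arc $J$ crossing it. On the vectors of the support based on $J$, the measure $\mu$ induces a finite measure $m$, preserved by first return maps. Its parts $m_+,m_-$ in the two crossing directions may be viewed as measures on $J$, and we may suppose $m_+\ne0$. If $\mu$ is invariant under $v\mapsto-v$, they are equal. Otherwise they are mutually singular, by ergodicity.

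For each $\rho_i$, split the flat bundle almost everywhere as $E\oplus H$, where $E$ is the fastest Oseledets space and $H$ is the sum of the others. Write $L=L_\mu(\rho_i)$, and let $\varepsilon>0$ be small. The theorems of Lusin and Egorov give a compact set $Y$ of vectors based on $J$, of positive $m_+$-measure, on which these splittings are continuous and on which, uniformly for large $t$:
\begin{itemize}
\item $A_{\rho_i}(v,t)$ expands all vectors of $E$ by at least $e^{(L-\varepsilon)t}$;
\item its norm is at most $e^{(L+\varepsilon)t}$, and its norm on $H$ is at most $e^{(L-2\varepsilon)t}$.
\end{itemize}
In the symmetric case take $Y=-Y$. In the other case let $Y$ consist of positive vectors. By differentiation of measures, there are subarcs $J'$ shrinking to a point such that $Y$ contains nine tenths of the measure of the vectors based on $J'$. Hence eight tenths of these vectors lie in $Y$ and make their first return to $J'$ in $Y$. Call the corresponding return segments \emph{good}. Their lengths tend to infinity as $J'$ shrinks.

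If a good segment returns in the direction in which it left, close it along $J'$. If none does, we are in the symmetric case. Then there is a good segment with both ends on the positive side of $J'$, and another with both ends on the negative side. Join their left ends across $J'$, and likewise their right ends. Since $Y=-Y$, each remains good when reversed.

In both cases we have a simple closed curve made of one or two long good segments, each ending at a vector close to the initial vector of the next. It is therefore essential, and its geodesic length is asymptotic to the total length $T$ of the segments. Each segment maps the cone
\[
\{e+h: e\in E,\ h\in H,\ \|h\|\le\|e\|\}
\]
into a very thin cone about $E$. By continuity on $Y$, this lies in the cone at the start of the next segment. So the monodromy preserves the cone, and its spectral radius lies between $C^{-1}e^{(L-\varepsilon)T}$ and $Ce^{(L+\varepsilon)T}$, with $C$ independent of $J'$. Now shrink $J'$, and then $\varepsilon$.
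\end{proof}

\begin{lemma}\label{lem:net}
There are $v_1,\dots,v_p\in\nu$ and $C>0$ with the following property. Each orbit segment in $\nu$ of length $t$ has a lift which stays within distance $C$ of a lift of the segment of length $t$ starting at $g_sv_i$, for some $i$ and some $|s|\le t+C$.
\end{lemma}

\begin{proof}
Take a geodesic triangulation of $S$ with no vertex on $\nu$. In each triangle, the arcs of $\nu$ fall into at most three parallel families. Call the outermost arcs of each family \emph{extreme}. Choose a vector $v_i$ on each extreme arc in each direction.

Among the leaf segments in $\tS$ crossing the same sequence of edges as the given segment, take the leftmost. It suffices to show that it contains a lift of an extreme arc. Leaves cannot accumulate on it from the left, since they would cross the same edges. Suppose none of its arcs is extreme. Then it has a neighboring leaf on its left at the first edge, and this neighbor is parallel to it in the first triangle. It is then the neighbor at the second edge, and by induction it crosses all the edges. This is a contradiction.
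\end{proof}

The last lemma is an elementary form of the avalanche principle~\cite{GS}.

\begin{lemma}\label{lem:avalanche}
Let $0<\varepsilon\le1$ and $\kappa\le\varepsilon^2/32$. Suppose invertible matrices $A_1,\dots,A_n$ satisfy $(s_2/s_1)(A_i)\le\kappa$ and $\|A_{i+1}A_i\|\ge\varepsilon\|A_{i+1}\|\|A_i\|$. Then $(s_2/s_1)(A_n\cdots A_1)\le2^{-n}$.
\end{lemma}

\begin{proof}
Scale so that $\|A_i\|=1$. Write $A_i=a_ib_i^*+R_i$, where $a_i,b_i$ are unit vectors, $\|R_i\|\le\kappa$, and the image of $R_i$ is orthogonal to $a_i$. Then $|\langle a_i,b_{i+1}\rangle|\ge\varepsilon-3\kappa\ge\varepsilon/2$. Let $x$ be a unit vector with $|\langle x,b_i\rangle|\ge\varepsilon/4$. Then $\|A_ix\|\ge\varepsilon/4$, and $A_ix$ makes an angle at most $4\kappa/\varepsilon\le\varepsilon/8$ with $\C a_i$. So its normalization $x'$ has $|\langle x',b_{i+1}\rangle|\ge\varepsilon/4$. By induction the product has norm at least $(\varepsilon/4)^n$. Its exterior square has norm at most $\kappa^n$.
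\end{proof}

\section{Holomorphic families}
\begin{proposition}\label{prop:stable}
Let $\rho_z$ be a holomorphic family of representations into $G$, parametrized by the unit disc $\Delta$. Suppose that one member is simple $k$-Anosov, and that
\[
|\lambda_k(\rho_z(\gamma))|>|\lambda_{k+1}(\rho_z(\gamma))|
\]
for all $z\in\Delta$ and all simple $\gamma$. Then every member is simple $k$-Anosov.
\end{proposition}

\begin{proof}
Passing to $\bigwedge^k\rho_z$, assume $k=1$. By stability the family is uniformly simple $1$-Anosov on a small disc $\Delta_0$. Fix $\nu\in\GG$ and $0<r_0<r_1<r_2<1$. By Lemma~\ref{lem:basic}, it suffices to prove that $\rho_z$ is $1$-dominated along $\nu$ for $|z|\le r_0$. Write $A_z=A_{\rho_z}$.

\medskip\noindent\emph{Step 1: the exponents.}
For simple $\gamma$, the functions
\[
\ell(\gamma)^{-1}\log|\lambda_1(\rho_z(\gamma))|
\]
are harmonic, and locally bounded uniformly in $\gamma$. The logarithm of the spectral radius of $\bigwedge^2\rho_z(\gamma)$ is subharmonic. Hence the functions
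\[
\ell(\gamma)^{-1}\log|(\lambda_1/\lambda_2)(\rho_z(\gamma))|
\]
are superharmonic. They are positive, and uniformly bounded away from zero on $\Delta_0$. By the minimum principle they have a common lower bound $c>0$ on $|z|\le r_2$.

Let $\mu$ be an ergodic measure on $\nu$, and put $L_\mu(z)=L_\mu(\rho_z)$. By Lemma~\ref{lem:closing}, a diagonal argument and normality, $L_\mu$ agrees on any countable subset of $\Delta$ with some harmonic function. Applying this to a fixed countable dense set together with one more point, we see that $L_\mu$ is harmonic. Lemma~\ref{lem:closing} applied to $\rho_z$ and $\bigwedge^2\rho_z$ gives
\begin{equation}\label{eq:lyap}
L_\mu\big(\textstyle\bigwedge^2\rho_z\big)\le2L_\mu(z)-c\qquad(|z|\le r_2).
\end{equation}
Both conclusions extend to all invariant probability measures on $\nu$ by integration.

\medskip\noindent\emph{Step 2: one sequence of segments.}
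Take segments in $\nu$ with initial vectors $x_n$ and lengths $t_n\to\infty$, whose normalized length measures converge to $\mu$. The functions
\[
u_n=t_n^{-1}\log\|A_z(x_n,t_n)\|,\qquad u'_n=t_n^{-1}\log\big\|\textstyle\bigwedge^2A_z(x_n,t_n)\big\|
\]
are subharmonic and locally uniformly bounded. Cutting the segments into pieces of a fixed large length, and averaging over the position of the cuts, shows that $\limsup u_n\le L_\mu$ and $\limsup u'_n\le L_\mu(\bigwedge^2\rho_z)$. Put $\delta=c/100$. By Hartogs' lemma and \eqref{eq:lyap}, for large $n$,
\begin{equation}\label{eq:upper}
u_n\le L_\mu+\delta,\qquad u_n'\le2L_\mu-c+\delta\qquad(|z|\le r_1).
\end{equation}

For $z\in\Delta_0$, domination makes $t_nu_n(z)$ the integral of a continuous function over the segment, up to bounded error. So $u_n\to L_\mu$ on $\Delta_0$. Every $L^1_{\rm loc}$ limit of the $u_n$ is thus a subharmonic function, at most $L_\mu$, and equal to $L_\mu$ on $\Delta_0$. By the maximum principle, $u_n\to L_\mu$ in $L^1_{\rm loc}(\Delta)$.

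It follows that the Riesz measure $m_n$ of $u_n$ on $|z|\le r_2$ has mass tending to zero. It also follows that the harmonic function $u_n(z)-\int\log|z-\zeta|\,dm_n(\zeta)$ tends to $L_\mu$ uniformly on $|z|\le r_1$. On the circle $|z|=r$ the integral is at least
\[
\int\log\big|r-|\zeta|\big|\,dm_n(\zeta),
\]
which tends to zero in $L^1(dr)$. Therefore
\begin{equation}\label{eq:lower}
u_n\ge L_\mu-\delta\quad\text{on }|z|=r
\end{equation}
for all $r\in(r_0,r_1)$ outside a set whose measure tends to zero.

\medskip\noindent\emph{Step 3: domination on a circle.}
Choose an integer $M$ so large that, for $|z|\le r_1$, sliding a segment along its leaf by at most $t/M$ changes $\log\|A_z\|$ and $\log\|\bigwedge^2A_z\|$ by at most $\delta t+O(1)$. Consider the segments of length $2t$ starting at
\[
g_{jt/M}v_i\qquad(|j|\le3M),
\]
where the $v_i$ come from Lemma~\ref{lem:net}, together with their two halves. Their number does not depend on $t$. Along a sequence $t\to\infty$, all their measures converge. If the two halves give $\mu'$ and $\mu''$, then the whole segment gives $(\mu'+\mu'')/2$, with exponent $(L_{\mu'}+L_{\mu''})/2$. By Step~2 there are arbitrarily large $t$ for which \eqref{eq:upper} and \eqref{eq:lower} hold for all these segments on a common circle $|z|=r$, with $r_0<r<r_1$.

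Now let $A',A''$ be the matrices of the two halves of an arbitrary segment in $\nu$ of length $2t$. Compare it with one of the chosen segments, using Lemma~\ref{lem:net}. For large $t$ and $|z|=r$ we obtain
\[
\big|\log\|A'\|-tL_{\mu'}\big|\le3\delta t,\qquad
\log\big\|\textstyle\bigwedge^2A'\big\|\le(2L_{\mu'}-c+3\delta)t,
\]
the same for $A''$, and $\log\|A''A'\|\ge(L_{\mu'}+L_{\mu''}-6\delta)t$. So consecutive segments of length $t$ on any leaf satisfy the hypotheses of Lemma~\ref{lem:avalanche}, with
\[
\kappa=e^{-(c-9\delta)t},\qquad\varepsilon=e^{-12\delta t}.
\]
Thus $\rho_z$ is $1$-dominated along $\nu$ whenever $|z|=r$.

\medskip\noindent\emph{Step 4: the interior.}
Choose simple closed geodesics $\gamma_n\to\nu$. For $v\in\gamma_n$ let $\Pi_v(z)$ be the spectral projection of the monodromy for its largest eigenvalue. By hypothesis it is holomorphic on $\Delta$. By stability and compactness of the circle, \eqref{eq:split} holds on $\gamma_n$ for $|z|=r$ and all large $n$, with uniform constants. The logarithm of its left side is subharmonic in $z$. Hence \eqref{eq:split}, and with it \eqref{eq:gap}, holds for $|z|\le r$. Letting $n\to\infty$ gives \eqref{eq:gap} along $\nu$.
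\end{proof}

\section{When $G=\SL(3,\C)$}
The variety $\Hom(\pi,G)$ is irreducible for every $d$, by Rapinchuk, Benyash-Krivets and Chernousov~\cite{RBC}. Let $R\to\Hom(\pi,G)$ be a resolution of singularities, and write $\rho_z$ for the image of $z\in R$. A property is \emph{generic} if it holds on a nonempty Zariski open subset of $R$. Fix a coordinate ball $V\subset R$. The \emph{wall} of a simple curve $\alpha$ is the set of $z\in V$ where $|\lambda_1(\rho_z(\alpha))|=|\lambda_2(\rho_z(\alpha))|$.

\begin{proposition}\label{prop:order}
Let $d=3$. If some simple curve has nonempty wall, then $\rho_z(\gamma)$ has order three for some $z\in V$ and some simple $\gamma$.
\end{proposition}

\begin{proof}[Proof of Theorem D, assuming Proposition~\ref{prop:order}]
Lift a point of $\partial\SA$ to a point $z_0\in R$ which is a limit of simple Anosov points. This is possible since the resolution is proper. Let $V$ be an arbitrarily small ball about $z_0$. It contains a holomorphic disc through $z_0$ and a simple $1$-Anosov point. By Proposition~\ref{prop:stable}, some wall in $V$ is nonempty.

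If $d=3$, apply Proposition~\ref{prop:order}. If $d=2$, the trace of some simple curve takes a value in $[-2,2]$ on $V$. It is a nonconstant holomorphic function, so it also takes a value $2\cos\theta$ with $\theta$ a rational angle and $\sin\theta\ne0$. In both cases some $\rho_z(\gamma)$ has finite order $m$. Then $T_\gamma^m$, which has infinite order, fixes $[\rho_z]$.
\end{proof}

From now on $d=3$. Two matrices are in \emph{general position} if each has distinct eigenvalues and no eigencovector of one annihilates an eigenvector of the other.

\begin{lemma}\label{lem:general}
If $g,h\in\pi$ have disjoint axes, then $\rho_z(g)$ and $\rho_z(h)$ are generically in general position.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one example suffices. Let a Fuchsian representation act on quadratic polynomials in $T$. Suppose the axis of $g$ is $(0,\infty)$. Its eigencovectors are then the three coefficients. The eigenvectors of $h$ are $(T-x)(T-y)$, where $x,y$ are endpoints of its axis, possibly equal. These have the same sign, so no coefficient vanishes. Now exchange $g$ and $h$.
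\end{proof}

\begin{lemma}\label{lem:pants}
Let $A,B,C\in G$ satisfy $ABC=I$, with $B,C$ in general position. Let $v,v'$ be eigenvectors of $B,C$ respectively. Every small change of $A\in G$, of $v$ and $v'$, and of the conjugacy classes of $B$ and $C$ in $G$, is realized by a nearby triple with product $I$.
\end{lemma}

\begin{proof}
Let $b,c$ be the eigenvalues belonging to $v,v'$. We must have $Bv=bv$ and $Bv'=c^{-1}A^{-1}v'$. It remains to choose the image $x$ under $B$ of a third basis vector, so that $\det B$, $\tr B$ and $\tr AB$ take prescribed values. These are affine equations in $x$. The kernels of their linear parts are the planes
\[
\langle v,Bv'\rangle,\qquad\langle v,v'\rangle,\qquad A^{-1}\langle v,v'\rangle.
\]
By general position, $\langle v,v'\rangle$ is invariant under neither $B$ nor $C$. So the first two planes meet in $\C v$. The third does not contain $v$, since $Av=b^{-1}C^{-1}v$. The system is therefore nonsingular.
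\end{proof}

\begin{lemma}\label{lem:wall}
A nonempty wall meets every nonempty Zariski open subset of $R$.
\end{lemma}

\begin{proof}
Otherwise $\lambda_1(\rho_z(\alpha))$ is holomorphic off a proper analytic subset of $V$. It is locally bounded, so it extends to $V$. Then $\log|\lambda_2/\lambda_1|$ is plurisubharmonic on $V$. It is nonpositive, negative somewhere, and zero on the wall. This violates the maximum principle.
\end{proof}

The map $z\mapsto\rho_z(\alpha)$ is onto $G$; for separating $\alpha$ this holds because every element of $G$ is a commutator. So it is generically a submersion. A nonempty wall therefore contains a generic point $z_0$ at which the eigenvalues of $A=\rho_z(\alpha)$ are distinct and satisfy
\[
|a_1|=|a_2|>|a_3|.
\]
Take a small complex curve through $z_0$ on which $\zeta=\log(a_1/a_2)$ is a coordinate. Choose $\zeta_n\to\zeta(z_0)$ with $e^{n\zeta_n}=1$. Let $z_n(\omega)$ be the point of the curve where $\zeta=\zeta_n+\omega/n$. Then $z_n(\omega)\to z_0$, and in an eigenbasis of $A$, at these points,
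\begin{equation}\label{eq:zoom}
a_2^{-n}A^n\to\operatorname{diag}(e^\omega,1,0),\qquad
a_3^{n}A^{-n}\to\operatorname{diag}(0,0,1),
\end{equation}
locally uniformly in $\omega\in\C$.

\begin{lemma}\label{lem:nonsep}
If some wall is nonempty, then the wall of some nonseparating curve is nonempty.
\end{lemma}

\begin{proof}
Suppose $\alpha$ separates. Form the band sum of two nonseparating curves, one on each side, along an arc crossing $\alpha$ once. Twisting about $\alpha$ gives nonseparating simple curves with images $D_n=A^nBA^{-n}C$, where $B,C$ are the images of the two summands. By Lemma~\ref{lem:general} we may assume that $BAB^{-1}$ and $CAC^{-1}$ are in general position with $A$ at $z_0$. So all entries of $B$ and $C$ in the eigenbasis are nonzero. With $q_n=(a_2/a_3)^n$, \eqref{eq:zoom} gives
\[
q_n^{-1}\tr D_n\to f(\omega):=B_{13}C_{31}e^\omega+B_{23}C_{32},\qquad\tr D_n^{-1}=O(q_n).
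\]
Hence the eigenvalues of $q_n^{-1}D_n$ tend to $f(\omega),0,0$. If these curves had empty walls, the functions $q_n^{-1}\lambda_1(D_n)$ would be holomorphic in $\omega$, nowhere zero, and convergent to $f$. Since $f$ has isolated zeros, this contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $\alpha$ be nonseparating, with nonempty wall. We shall find a simple curve $\gamma$ and $z\in V$ with
\[
\tr\rho_z(\gamma)=\tr\rho_z(\gamma)^{-1}=0.
\]
The characteristic polynomial of $\rho_z(\gamma)$ is then $T^3-1$.

\medskip\noindent\emph{Step 1: the curves.}
Suppose first that $S$ has genus two. Choose $\beta,\beta'$ so that $\alpha,\beta,\beta'$ cut $S$ into two pairs of pants $P_1,P_2$, each bounded by all three curves. From their seams form four disjoint arcs joining $\beta$ to $\beta'$:
\begin{itemize}
\item $x$ runs from $\beta$ through $P_1$, across $\alpha$, and through $P_2$ to $\beta'$;
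\item $y$ runs from $\beta'$ through $P_1$, across $\alpha$, and through $P_2$ to $\beta$;
\item $u_1\subset P_1$ and $u_2\subset P_2$ miss $\alpha$.
\end{itemize}
Call these directions of $x$ and $y$ \emph{forward}. Take two parallel copies of $x$, two copies $y_1,y_2$ of $y$, and $u_1,u_2$. There are three endpoints on each side of $\beta$ and of $\beta'$. Match them, preserving cyclic order, so that $u_1$ meets $y_1$ across $\beta$, and $u_2$ meets $y_2$ across $\beta'$. The result is a single simple curve $\delta$. It follows $x$ forward, then $y_1\cup u_1$, then $x$ backward, then $y_2\cup u_2$.

In higher genus, add handles to $P_2$ away from all these curves. Any nonseparating $\alpha$ arises in this way. Collapsing the handles shows that a Zariski open condition on the resulting elements of $\pi$ is generic if it is so in genus two.

Each of $\delta^+=\delta$ and $\delta^-=\delta^{-1}$ follows $x$ forward exactly once. A lift of $\delta^\pm$ to $\tS$ crosses a sequence of lifts of $\beta$ and $\beta'$, six in each period. Number them so that a fixed forward lift of $x$ runs from the first to the second. Put $\rho^{(n)}=\rho_z\circ T_\alpha^n$, with the direction of twisting chosen so that a forward crossing of $\alpha$ inserts $A^n$. Let $h_i^\pm$ be the images under $\rho^{(n)}$ of the generators of the stabilizers of the lifts crossed, oriented by the direction of twisting about $\beta,\beta'$. Then
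\begin{equation}\label{eq:word}
D^\pm:=\rho^{(n)}\big(T_\beta^NT_{\beta'}^{N'}\delta^\pm\big)
=h_1^Nh_2^{N'}(h^\pm_3)^N(h^\pm_4)^{N'}(h^\pm_5)^N(h^\pm_6)^{N'}\rho^{(n)}(\delta^\pm).
\end{equation}
Here $h_1,h_2$ do not depend on the sign, and $D^-$ is conjugate to $(D^+)^{-1}$. One of $h_3^\pm$ is reached from $h_2$ by $y$ forward, and the other by $u_1$. Similarly $h_1$ is reached from one of $h_0^\pm$ by $y$ forward, and from the other by $u_2$.

By Lemma~\ref{lem:pants}, the six coefficients of the characteristic polynomials of $\rho_z(\alpha),\rho_z(\beta),\rho_z(\beta')$ generically have independent differentials. So we may choose $z_0$ such that the eigenvalues of $\rho_z(\beta)$ have distinct moduli, and likewise for $\beta'$. We choose the complex curve through $z_0$ so that these eigenvalues are constant on it.

Let $v_i^\pm$ and $\psi_i^\pm$ be an eigenvector and an eigencovector of $h_i^\pm$ for its largest eigenvalue. Let $e_1,e_2,e_3$ be an eigenbasis of $h_1$, with eigenvalues $|b_1|>|b_2|>|b_3|$ and dual basis $\phi_1,\phi_2,\phi_3$. Define $e'_j,b'_j,\phi'_j$ similarly for $h_2$. All of these are chosen holomorphically near $z_0$. Put $X_{ij}=\phi_i(e'_j)$.

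\medskip\noindent\emph{Step 2: twisting about $\alpha$.}
We claim that, for generic $z_0$ and large $n$, the function $X_{11}$ has a simple zero $z_*$ on our complex curve, at which:
\begin{enumerate}
\item[(a)] $\psi_i^\pm(v_{i+1}^\pm)\ne0$ for $i\not\equiv1\pmod 6$;
\item[(b)] $e'_3,v_3^+,v_3^-$ are linearly independent;
\item[(c)] $\phi_3,\psi_0^+,\psi_0^-$ are linearly independent.
\end{enumerate}

Take lifts of $x$ and $y$ which cross the axis of $\alpha$ consecutively. Say that the first runs from the axis of $p\in\pi$ to that of $p'$, and the second from the axis of $q'$ to that of $q$. By Lemma~\ref{lem:general}, we may assume that lifts of $\alpha,\beta,\beta'$ joined by a seam give matrices in general position at $z_0$. In this step, subscripts on $\psi,u,\theta,v$ denote coordinates in the eigenbasis of $A$.

We have $X_{11}=\psi(A^nu)$, where $\psi$ is an eigencovector of $\rho_z(p)$ and $u$ is an eigenvector of $\rho_z(p')$. By \eqref{eq:zoom} and Hurwitz's theorem, it has a simple zero $z_*=z_n(\omega_n)$, with
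\[
e^{\omega_n}\longrightarrow-\psi_2u_2/\psi_1u_1.
\]
Condition (a) holds along $u_1$ and $u_2$ by general position. It holds along $x$ and $y$ backward by general position and the second limit in \eqref{eq:zoom}.

There remain (a) along $y$ forward, (b) and (c). After conjugation, each has the form $\theta(A^nv)\ne0$, with $\theta$ and $v$ independent of $n$, of one of two kinds:
\begin{enumerate}
\item[(I)] $v$ is an eigenvector of $\rho_z(q)$, while $\theta$ is determined by the restriction of $\rho_z$ to $\pi_1(P_1)$ and annihilates an eigenvector of $\rho_z(q')$;
\item[(II)] $\theta$ is an eigencovector of $\rho_z(q')$, while $v$ is determined by the restriction of $\rho_z$ to $\pi_1(P_2)$ and is annihilated by an eigencovector of $\rho_z(q)$.
\end{enumerate}
Condition (a) is of kind (I). So is (b), with $\theta$ the covector annihilating $e'_3$ and the vector reached by $u_1$; these two vectors are independent by general position. Dually, (c) is of kind (II). By \eqref{eq:zoom}, such a condition holds at $z_*$ for large $n$ provided that, at $z_0$,
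\begin{equation}\label{eq:generic}
\theta_1v_1\psi_2u_2\ne\theta_2v_2\psi_1u_1.
\end{equation}

Requiring \eqref{eq:generic} for every ordering of the eigenvalues involved is a Zariski open condition. To see that it is generic, we may work in genus two. It suffices to achieve each one of these finitely many inequalities by an arbitrarily small perturbation of a representation in general position. In case (I), general position gives $(\theta_1,\theta_2)\ne(0,0)$. Lemma~\ref{lem:pants} lets us deform the representation of $\pi_1(P_2)$ so as to move $v$ freely, fixing $A$, $u$ and the boundary conjugacy classes. The deformation extends to $\pi$ with the representation of $\pi_1(P_1)$ fixed, and it achieves \eqref{eq:generic}. In case (II), apply the same argument to the dual representation of $\pi_1(P_1)$, moving $\theta$. This proves the claim.

\medskip\noindent\emph{Step 3: twisting about $\beta$ and $\beta'$.}
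Fix $n$ and $z_*$. Condition (a) along $x$ backward says that $(X^{-1})_{33}=\phi'_3(e_3)\ne0$. Since $X_{11}=0$, the cofactor formula gives
\[
X_{12}X_{21}\ne0\quad\text{at }z_*.
\]
Put $\eta=\log(b_2/b_1)$ and $\eta'=\log(b'_2/b'_1)$. These functions have negative real parts and independent differentials. They are constant on our complex curve, on which $X_{11}$ has a simple zero. So $(X_{11},\eta,\eta')$ are coordinates on some three-dimensional submanifold through $z_*$.

Let $N'\to\infty$ and put $s=e^{N'\eta'(z_*)}$, which tends to zero. Let $N$ be an integer nearest to $N'\operatorname{Re}\eta'(z_*)/\operatorname{Re}\eta(z_*)$. There are then $\eta_N\to\eta(z_*)$ with $e^{N\eta_N}=s$. For $(t,\omega)\in\C^2$, consider the point with coordinates
\[
X_{11}=st,\qquad\eta=\eta_N+\omega/N,\qquad\eta'=\eta'(z_*).
\]
It tends to $z_*$. At this point $(b_2/b_1)^N=se^\omega$ and $(b'_2/b'_1)^{N'}=s$, whereas $(b_3/b_1)^N$ and $(b'_3/b'_1)^{N'}$ are $o(s)$. Since
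\[
h_1^Nh_2^{N'}=\sum_{i,j}b_i^N(b'_j)^{N'}X_{ij}\,e_i\otimes\phi'_j,
\]
we obtain, locally uniformly in $(t,\omega)$,
\[
\frac{h_1^Nh_2^{N'}}{s\,b_1^N(b_1')^{N'}}\longrightarrow
t\,e_1\otimes\phi'_1+e^\omega X_{21}\,e_2\otimes\phi'_1+X_{12}\,e_1\otimes\phi'_2 .
\]
Divide each of the other four powers in \eqref{eq:word} by its largest eigenvalue. By (a), their product with $\rho^{(n)}(\delta^\pm)$ tends to a nonzero multiple of $v_3^\pm\otimes\psi_0^\pm$. Also by (a), $\psi_0^\pm(e_1)$ and $\phi'_1(v_3^\pm)$ are nonzero. Thus $\tr D^\pm$, divided by a nowhere vanishing holomorphic function, converges locally uniformly to
\[
f^\pm(t,\omega)=t+e^\omega X_{21}\kappa_\pm+X_{12}\kappa'_\pm,
\]
where
\[
\kappa_\pm=\frac{\psi_0^\pm(e_2)}{\psi_0^\pm(e_1)},\qquad
\kappa'_\pm=\frac{\phi'_2(v_3^\pm)}{\phi'_1(v_3^\pm)},
\]
and all coefficients are evaluated at $z_*$. By (b) and (c), $\kappa'_+\ne\kappa'_-$ and $\kappa_+\ne\kappa_-$. So $f^+=f^-=0$ has a solution, with
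\[
e^\omega=-\frac{X_{12}(\kappa'_+-\kappa'_-)}{X_{21}(\kappa_+-\kappa_-)},
\]
and the Jacobian is nonzero there. This solution persists for large $N'$. It gives $z\in V$ with $\tr D^+=\tr D^-=0$. The required curve is $\gamma=T_\alpha^nT_\beta^NT_{\beta'}^{N'}\delta$.
\end{proof}

\section{Speculation}
Theorem~D concerns the boundary of $\SA$. It does not exclude a domain of discontinuity disjoint from the closure of $\SA$, since Proposition~\ref{prop:stable} needs a simple Anosov representation in the family. Nor does it decide whether $\SA$ equals quasi-Fuchsian space when $d=2$. The corresponding conjecture of Bowditch for the once-punctured torus has recently been proved by Tan, Zhang and Zhang~\cite{TZZ}.

When $d\ge4$, the natural question is whether $\LA$ is maximal. At a point of $\partial\LA$ all gaps fail along a single lamination. One would like to make them vanish simultaneously on a simple closed curve, as Proposition~\ref{prop:order} does for the two gaps of $\SL(3,\C)$. We also do not know whether $\LA\setminus\SA$ has interior points.

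\end{document}
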